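\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conj}{The 3SUM Conjecture}
\theoremstyle{remark}
\newtheorem*{mainq}{Main Question}
\newcommand{\eps}{\varepsilon}

\title{Hardness of Grammar-Compressed Inner Product\\ from a Single Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long does it take to compute the inner product of two $N$-dimensional vectors given by grammars of size $n$? Abboud, Backurs, Bringmann and K\"unnemann showed that an $O(n^{2-\eps})$ algorithm for $n=\Theta(N^{1/4})$ yields a truly subquadratic algorithm for 3SUM.

We give a simpler proof. Take the characteristic vectors of the three input sets modulo a random prime. In the first, replace every $1$ by the second followed by a $0$, and compare the result with repetitions of the third. On the grammar, this replacement changes one rule. The proof is self-contained, includes the universe reduction that the original takes as a black box, and loses nothing in the parameters. It does not use the recent refutation of the 3SUM conjecture.
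\end{abstract}

\section{Introduction}

Compressed data is cheap to store, and one would like it to be cheap to compute with as well. For run-length encoding (RLE) this often works: a single scan of two encodings gives the inner product of the vectors they describe. Stronger schemes, such as the Lempel-Ziv family, can also name a substring and reuse it. They are modeled by \emph{straight-line programs} (SLPs), that is, grammars that generate exactly one string.

Abboud, Backurs, Bringmann and K\"unnemann~\cite{ABBK20} showed that this extra power makes the inner product as hard as 3SUM. Their reduction first shrinks the universe of the 3SUM instance. It then builds one block for each element of the first set, positions a copy of the second set inside that block, and compresses the zeros on both sides of every copy. It is natural to ask whether this assembly is needed.

\begin{mainq}
Can the hard instance be read off directly from the characteristic vectors of the three sets?
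\end{mainq}

\subsection{Our Results}

It can, and this gives a short proof of the main theorem of~\cite{ABBK20}.

\begin{theorem}[{\cite[Theorem 1.1]{ABBK20}}]\label{thm:main}
Under the 3SUM conjecture, there is no $\eps>0$ for which the inner product of two $N$-dimensional vectors, given as SLPs of size $n=\Theta(N^{1/4})$, can be computed in time $O(n^{2-\eps})$.
\end{theorem}

\paragraph{Fine-Grained Complexity}
Alman and Vassilevska Williams~\cite{AV26} recently refuted the 3SUM conjecture, so Theorem~\ref{thm:main} is now formally a consequence of their result. That derivation leaves all the work to a much harder theorem and says nothing about inner products, and we do not use it. We prove the reduction itself, which is unconditional.

\paragraph{Vector Inner Product}
The reduction has the following guarantees.

\begin{theorem}\label{thm:red}
Given a 3SUM instance with sets of $m$ integers in $\{1,\dots,U\}$, let $n=m\lceil\log_2 2U\rceil$. In expected time $O(n)$ we can compute SLPs of size $\Theta(n)$ for two vectors $u,v\in\{0,1\}^N$, where $n^4\le N\le 2n^4$, such that:
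\begin{enumerate}
\item if the instance has a solution, then $u\cdot v\ge 1$;
\item otherwise, $u\cdot v=0$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Thus, for every $\alpha\ge1$, an $O(n^\alpha)$ inner product algorithm solves 3SUM in time $m^{\alpha+o(1)}$. This is still informative: $\alpha=1.9$ would beat the recent $O(m^{1.921})$ algorithm~\cite{Fast26}. As in~\cite{ABBK20}, the vectors are binary, and it suffices to distinguish $u\cdot v=0$ from $u\cdot v\ge1$.

\paragraph{Technical Remarks}
The proof rests on one observation: \emph{inserting $p$ symbols into a string does not change the position of any other symbol modulo $p$.} It removes two parts of the original argument.
\begin{itemize}
\item \emph{There are no blocks or shifts to construct.} The characteristic vector of $A$ already has a $1$ at each offset $a\in A$. Substituting the vector of $B$ for these ones places all its copies correctly at once, and costs a change to one rule.
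\item \emph{There is no separate universe reduction.} Hashing modulo a prime turns equations into congruences, which must be turned back into equations to obtain a 3SUM instance. Our vectors test congruences directly, so the hashing reduces to counting prime divisors.
\end{itemize}

\subsection{Other Related Works}

The closest work is~\cite{ABBK20}. From it we keep the plan of matching copies of $B$, which share one non-terminal, against repetitions of $C$. We also keep its encoding of sparse vectors, reproved as Proposition~\ref{prop:sparse}. Our contribution is to generate the copies by a substitution and to track positions only modulo $p$.

An earlier reduction with weaker parameters appears in~\cite{ABBK17}. Comparing a compressed string of sums with a periodic string goes back to the Subset Sum reductions of Lohrey~\cite{Lohrey06} and Lifshits~\cite{Lifshits07}. The closure of SLPs under substitutions is standard~\cite{Lohrey12}, and so is hashing modulo a random prime (see, e.g.,~\cite{ALW14}). Fischer, Kaliciak and Polak~\cite{FKP24} derandomized the universe reduction used in~\cite{ABBK20}, leaving the vectors unchanged.

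\section{Preliminaries}

An SLP is a list of rules of the form $S\to0$, $S\to1$ or $S\to S'S''$, where $S'$ and $S''$ are defined earlier in the list. It generates the string of its last rule, and its size is the number of rules. We identify binary vectors with strings and number positions from $0$.

Given a modulus $p\ge2$ and a set $X$ of integers, let $\chi_X\in\{0,1\}^p$ have a $1$ at position $i$ if and only if $i\equiv x \pmod p$ for some $x\in X$.

\begin{proposition}\label{prop:sparse}
If $|X|\le m$, we can compute an SLP of size $O(m\log p)$ for $\chi_X$ in time $O(m\log p)$.
\end{proposition}

\begin{proof}
The rules $Z_0\to0$ and $Z_{j+1}\to Z_jZ_j$ generate $0^{2^j}$ for all $j\le\log_2p$. Sorting the residues of $X$ gives the at most $m+1$ runs of zeros in $\chi_X$. Writing their lengths in binary expresses $\chi_X$ as a concatenation of $O(m\log p)$ symbols $1$ and $Z_j$, and each concatenation takes one rule.
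\end{proof}

We use two textbook facts. The interval $[x,2x]$ contains $\Omega(x/\log x)$ primes, by the prime number theorem. Primality can be tested in time polynomial in the number of digits~\cite{AKS04}. Hence rejection sampling finds a uniformly random prime in $[x,2x]$ in expected time $(\log x)^{O(1)}$.

\paragraph{The Complexity Assumption}
We work on a word RAM and, as usual, take $U\le m^{O(1)}$. This includes the range $U=O(m^3\log^2m)$ assumed in~\cite{ABBK20}.

\begin{definition}[3SUM]
The input consists of sets $A,B,C\subseteq\{1,\dots,U\}$ of size $m$. A solution is a triple $(a,b,c)\in A\times B\times C$ with $a+b=c$, and the task is to decide whether one exists.
\end{definition}

\begin{conj}
For every $\eps>0$, 3SUM has no bounded-error randomized algorithm with running time $O(m^{2-\eps})$.
\end{conj}

\section{Vector Inner Product}

Theorem~\ref{thm:red} implies Theorem~\ref{thm:main}. Its SLPs have size $\Theta(N^{1/4})=\Theta(m\log m)$, so an $O(n^{2-\eps})$ inner product algorithm, with $0<\eps\le1$, would decide 3SUM in time $O((m\log m)^{2-\eps})=O(m^{2-\eps/2})$. It remains to give the reduction.

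\begin{proof}[Proof of Theorem~\ref{thm:red}]
Assume that $m$ is large. Let $L=\lceil\log_22U\rceil$, so that $n=mL$. Since $m\le U$, we have $L\ge\log_2m$ and $\log n=O(L)$.

\medskip\noindent\emph{Construction.}
Choose a uniformly random prime $p\in[n^3,2n^3]$, and let
\[
w \;:=\; \chi_A \text{ with every $1$ replaced by the string } \chi_B\,0 .
\]
Each replacement adds $p$ symbols, so $|w|=tp$ for an integer $t\le m+1\le n/2$. The two vectors, of dimension $N=np$, are
\[
u:=w\,(0^p)^{\,n-t},\qquad\qquad v:=(\chi_C)^{\,n}.
\]

\medskip\noindent\emph{Correctness.}
A replacement moves everything to its right by exactly $p$ positions. So for each $a\in A$, the copy of $\chi_B$ that replaces the $1$ at position $a\bmod p$ starts at a position congruent to $a$. Its ones therefore lie at positions congruent to $a+b$, for $b\in B$. These copies contain all the ones of $u$. The ones of $v$ are exactly the positions congruent to an element of $C$. Hence
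\[
u\cdot v\ge1\iff p\text{ divides }a+b-c\text{ for some }(a,b,c)\in A\times B\times C .
\]
This proves (1). If there is no solution, each of the $m^3$ numbers $a+b-c$ is nonzero and less than $2U$ in absolute value, so it has at most $L$ prime divisors. As $p$ is uniform among $\Omega(n^3/L)$ primes, $u\cdot v\ge1$ has probability $O(m^3L^2/n^3)=O(1/L)=o(1)$. This proves (2).

\medskip\noindent\emph{Compression.}
Proposition~\ref{prop:sparse} gives SLPs of size $O(m\log p)=O(n)$ for $\chi_A$, $\chi_B$, $\chi_C$ and $0^p=\chi_\emptyset$. To generate $w$, list the rules for $\chi_B$, with start symbol $S_B$, followed by the rules for $\chi_A$. Among the latter, change the rule $S\to1$ into $S\to S_BZ_0$. Now form $u$ and $v$ by appending the copies of $0^p$ and of $\chi_C$ one at a time. This adds between $n/2$ and $n$ rules in each case, so both SLPs have size $\Theta(n)$. Once $p$ is chosen, the construction takes time $O(n)$.
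\end{proof}

For an illustration, take $p=5$, $\chi_A=01010$ and $\chi_B=10010$. Then
\[
w=0\;\underline{10010}\,0\;0\;\underline{10010}\,0\;0=01001\mid00010\mid01000 .
\]
The ones have residues $1,4,3,1$, which are the sums $1+0$, $1+3$, $3+0$ and $3+3$ modulo $5$.

Iterating the substitution also gives the reduction from $k$SUM in~\cite{ABBK20}. The appendix has the details, which Theorem~\ref{thm:main} does not need.

\section*{Broader Impact}

This work is theoretical, and its likely use is in teaching. It also shows how little of grammar compression the reduction requires: run-length encodings of the three sets, and the ability to reuse a string.

\appendix

\section{Vector Inner Product from $k$SUM}

In $k$SUM we are given sets $A_1,\dots,A_k\subseteq\{1,\dots,U\}$ of size $m$, and we ask whether $a_1+\dots+a_{k-1}=a_k$ for some $a_i\in A_i$. The following statement has the parameters of~\cite[Lemma B.3]{ABBK20}.

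\begin{theorem}\label{thm:ksum}
Fix $k\ge3$. Given a $k$SUM instance, we can deterministically compute, in time $O(m\log U)$, SLPs of size $O(m\log U)$ for binary vectors $u,v$ of dimension $O(m^{k-2}U)$ such that $u\cdot v\ge1$ if and only if the instance has a solution.
\end{theorem}

\begin{proof}
Take $p=kU$, so that $a_1+\dots+a_{k-1}\equiv a_k\pmod p$ holds only in the case of equality. Let $w_{k-1}=\chi_{A_{k-1}}$. For $i=k-2,\dots,1$, let $w_i$ be $\chi_{A_i}$ with every $1$ replaced by $w_{i+1}\,0$.

We have $|w_i|=p+m|w_{i+1}|$, so every $|w_i|$ is a multiple of $p$ and the replacements preserve positions modulo $p$. By induction, the positions of the ones of $w_i$, taken modulo $p$, form the set $A_i+\dots+A_{k-1}$. Hence $u=w_1$ and $v=(\chi_{A_k})^t$, where $t=1+m+\dots+m^{k-2}$, have the same dimension $tp$ and the required property.

The SLP for $u$ consists of $k-1$ SLPs from Proposition~\ref{prop:sparse}, with one rule changed in each but the first. The SLP for $v$ needs $O(\log t)$ rules beyond those for $\chi_{A_k}$, by repeated doubling.
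\end{proof}

Suppose that $U=O(m^2)$ and $k\in\{3,4\}$, and put $n=m\lceil\log_2m\rceil$. Appending $n$ copies of $0^{n^{k-1}}$ to both vectors, one at a time, gives dimension $\Theta(n^k)$ and SLP size $\Theta(n)$. For $k=3$ this recovers the reduction of~\cite{ABBK20} from Strong 3SUM at $n=\Theta(N^{1/3})$. For $k=4$ it recovers their result that the conclusion of Theorem~\ref{thm:main} also holds if 4SUM with $U=O(m^2)$ requires time $m^{2-o(1)}$. The $k$SUM conjecture has been refuted for all odd $k$~\cite{CIMY26}, but we know of no refutation of this last assumption.

\end{document}
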